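\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand\R{{\mathbf R}}
\newcommand\C{{\mathbf C}}
\renewcommand\P{{\mathbf P}}
\newcommand\E{{\mathbf E}}
\newcommand\ep{\varepsilon}
\newcommand\Bf{{\mathbf f}}
\newcommand\mD{{\mathcal D}}
\newcommand\tr{\operatorname{tr}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Least singular value on a variety]{On the least singular value of a random matrix on an algebraic variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

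\begin{abstract}
Let $X$ be any complex projective variety of dimension $n-1$ and degree $\Delta$, and let $A$ be a matrix with $n$ rows and iid real entries of mean zero and variance one. We show that the minimum of $\|Ax\|$ over the unit vectors of $X$ is at most $\ep n^{-1/2}$ with probability at most $\Delta(C\ep+2e^{-cn})$. For linear $X$ this is the Rudelson--Vershynin bound. The method also controls the conditioning of polynomial systems with discrete coefficients, at real and complex roots alike.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Invertibility of random matrices}
Throughout, $\xi$ is a real random variable of mean zero and variance one. Let $A$ be an $n\times n$ matrix of iid copies of $\xi$, and let
$$\sigma_n(A)=\min_{\|x\|=1}\|Ax\|$$
be its least singular value. For Gaussian $\xi$, Edelman \cite{Ed} showed that $\P(\sigma_n\le \ep n^{-1/2})$ is of order $\ep$ for $\ep\le1$. For Bernoulli $\xi$ the matrix can be singular, and Kahn, Koml\'os and Szemer\'edi \cite{KKS} proved that this is exponentially unlikely. Both phenomena are captured by the following theorem, due to Rudelson and Vershynin for subgaussian $\xi$ and to Rebrova and Tikhomirov in general.

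\begin{theorem}\cite{RV,RT}\label{theorem:RV}
There are $C,c>0$ depending only on $\xi$ such that for all $\ep\ge0$,
$$\P(\sigma_n(A)\le \ep n^{-1/2})\le C\ep+2e^{-cn}.$$
\end{theorem}

For Bernoulli entries much finer results are now available; see \cite{Ti} and the recent preprints \cite{HC,HSW}.

\subsection{Polynomial systems and varieties}
Condition numbers of polynomial systems govern the cost of finding complex roots \cite{SS} and of counting real ones \cite{CKMW}. For Gaussian coefficients they are analyzed by invariance and integral geometry \cite{BC}. Nguyen \cite{Ng} took up discrete coefficients, in the model $\Bf=(f_1,\dots,f_{n-1})$ with
\begin{equation}\label{eqn:model}
f_l(z)=\sum_{1\le i_1,\dots,i_d\le n}a^{(l)}_{i_1\dots i_d}z_{i_1}\cdots z_{i_d},
\end{equation}
where the coefficients are iid copies of $\xi$. With $D_z$ the Jacobian and $H=d^{9/4}\sqrt n$, he measured closeness to a double root by
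\begin{equation}\label{eqn:L}
L=\min_{\|z\|=\|y\|=1,\ z\perp y}\sqrt{\|\Bf(z)\|/H+\|D_z(y)\|^2/H^2},
\end{equation}
the minimum being over real vectors.

\begin{theorem}\cite{Ng}\label{theorem:Ng}
If $\xi$ is subgaussian, $n$ is large and $2\le d\le n^{c}$, then $\P(L\le\ep)\le C^nd^{9n/4}\ep+e^{-cn}$.
\end{theorem}

His proof counts arithmetically structured vectors by using the multiplicative form of $z^{\otimes d}$. Erg\"ur, Paouris and Rojas \cite{EPR1,EPR2} later treated dependent coefficients and structured families of polynomials. They need a small ball assumption that excludes discrete laws, and they raise the discrete case in \cite{EPR2}.

Linear, polynomial and structured systems have a common form. Let $X\subset\mathbb P^{N-1}(\C)$ be a projective variety, whose points we represent by unit vectors. For a matrix $A$ with $N$ columns put
$$\sigma_X(A):=\min_{x\in X,\ \|x\|=1}\|Ax\|.$$
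If $X=\mathbb P^{n-1}$, this is the least singular value. If $X$ is the Veronese variety $\{z^{\otimes d}\}$, then $Ax$ is a system of the form \eqref{eqn:model}. Sparse systems lead to toric varieties.

When $A$ has many more rows than $\dim X$, one can bound $\sigma_X$ by covering numbers, as in \cite{ZK}. The critical case is that of $\dim X+1$ rows, since with fewer rows $\sigma_X$ always vanishes. In this case $\sigma_X(A)>0$ for generic $A$. This is Noether normalization, on which algebraic compressed sensing \cite{BGMV} rests. But genericity gives no information on discrete matrices.

\begin{question}\label{question}
Does Theorem \ref{theorem:RV} hold on an arbitrary variety, with the critical number of rows?
\end{question}

\subsection{Our results}
The answer is yes, and the only cost is one factor of the degree. For reducible $X$, the degree means the sum of the degrees of the components.

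\begin{theorem}[Main theorem, arbitrary varieties]\label{theorem:main}
There are $C,c>0$ depending only on $\xi$ such that the following holds. Let $X\subset\mathbb P^{N-1}(\C)$ be a projective variety of dimension at most $n-1$ and degree $\Delta$. Let $A$ be an $n\times N$ matrix of iid copies of $\xi$. Then for all $\ep\ge0$,
$$\P(\sigma_X(A)\le\ep n^{-1/2})\le\Delta\,(C\ep+2e^{-cn}).$$
\end{theorem}

Nothing is assumed about $N$, the singularities or curvature of $X$, or its position relative to the coordinate axes. We know of no estimate of this kind in the literature for discrete entries and general $X$. The bound is optimal up to the values of $C$ and $c$.

\begin{example}\label{example}
Let $X$ be a union of $\Delta$ coordinate subspaces on disjoint blocks of $n$ coordinates. Then $\sigma_X(A)$ is the minimum of $\Delta$ independent least singular values. The probability above is of order $\min(1,\Delta\ep)$ for Gaussian $\xi$, and at least of order $\min(1,\Delta2^{-n})$ for Bernoulli $\xi$.
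\end{example}

Taking $\ep=0$, and then $X$ a hypersurface, gives the following.

\begin{corollary}
Each of the following holds with probability at least $1-2\Delta e^{-cn}$.
\begin{itemize}
\item The kernel of $A$ misses $X$. Thus $A$ defines a finite map $X\to\mathbb P^{n-1}$.
\item When $N=n+1$, a given nonzero form of degree $\Delta$ vanishes at no nonzero vector of $\ker A$.
\end{itemize}
\end{corollary}

By Example \ref{example}, varieties of degree much larger than $2^n$ require a further hypothesis. The next result shows that only points concentrated on few coordinates can cause trouble. At a smooth point $x$, let $T_x\subset x^\perp$ be the tangent space of $X$ and let $\Pi$ be the orthogonal projection of $\C^N$ onto $T_x$.

\begin{definition}\label{def:spread}
A smooth point $x$ is \emph{$(\delta,R)$-spread} if, for every $y=\Re(\theta x)$ with $\theta\in\C$,
$$\sum_{j:\,|y_j|\le\|y\|/R}y_j^2\ge\delta\|y\|^2,\qquad\text{and also}\qquad\sum_{j:\,\Pi_{jj}\le R^{-2}}\Pi_{jj}\ge\delta n.$$
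\end{definition}

\begin{theorem}[Main theorem, large degree]\label{theorem:large}
Let $0<\delta<1$. There are $C,c>0$ depending only on $\xi$ and $\delta$ such that the following holds for $n,R\ge C$. Let $X$ be irreducible of dimension $n-1$ and degree $\Delta$, and let $X_0$ be the set of its smooth points that are not $(\delta,R)$-spread. Then for $A$ as above and all $\ep\ge0$,
$$\P(\sigma_X(A)\le\ep n^{-1/2})\le\Delta\,(C\ep+R^{-cn})+\P\Big(\inf_{x\in X_0}\|Ax\|<\sqrt n/2\Big).$$
\end{theorem}

We apply this to polynomial systems. Let $L_\C\le L$ be the minimum in \eqref{eqn:L} over complex vectors.

\begin{theorem}[Polynomial systems]\label{theorem:systems}
Let $\xi$ be subgaussian. There are $C,c>0$ such that for $n\ge C$ and $2\le d\le n^c$ the following hold in the model \eqref{eqn:model}.
\begin{enumerate}
\item[(a)] \textup{(Common roots)} For $n$ equations and $\ep\ge0$,
$$\P\Big(\min_{z\in\C^n,\,\|z\|=1}\|\Bf(z)\|\le\ep n^{-1/2}\Big)\le Cd^{n-1}\ep+e^{-cn}.$$
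\item[(b)] \textup{(Double roots)} For $n-1$ equations and $0<\ep\le1/2$,
$$\P(L_\C\le\ep)\le Cn^2d^{n+3}\ep^2\log(1/\ep)+e^{-cn}.$$
In particular, the system has exactly $d^{n-1}$ distinct complex projective roots with probability at least $1-e^{-cn}$.
\end{enumerate}
\end{theorem}

Compared with Theorem \ref{theorem:Ng}, part (b) covers complex roots, removes the factor $C^n$, and takes effect near $\ep=d^{-n/2}$ instead of $C^{-n}d^{-9n/4}$. We do not treat the deterministic shifts also considered in \cite{Ng}.

Section \ref{section:ideas} explains the method and deduces the main theorems from three ingredients. These are proved in Sections \ref{section:smoothing}, \ref{section:unstructured} and \ref{section:structured}. Section \ref{section:systems} contains the proof of Theorem \ref{theorem:systems}.

\section{Proof of Theorems \ref{theorem:main} and \ref{theorem:large}: the ideas}\label{section:ideas}

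We add a small complex Gaussian noise to each row. Any $n-1$ noisy rows meet $X$ in exactly $\Delta$ points. If $\sigma_X(A)$ is small, we show that the remaining row tends to be small at one of these points. This is unlikely unless the point is arithmetically structured.

We do not build a net of the structured points. Instead we find a second distribution of rows whose zeros have exponentially larger density at every structured point. That distribution also has only $\Delta$ zeros, so ours has very few structured ones. The comparison with lazier rows goes back to \cite{KKS} (see also \cite{TV}). Here it is made between Kac--Rice densities, so it needs no linear structure on $X$.

Constants $C,c$ depend only on $\xi$, and on $\delta$ where spread points are involved. We may assume that $n$ is large, and we put $k=n-1$. We may also assume that $X$ is irreducible of dimension $k$. Indeed, we can take a union bound over components. A component of smaller dimension can be replaced by a cone over it in a larger ambient space, adding columns to $A$. This preserves the degree and does not increase $\sigma_X$.

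We write $a\cdot x=\sum a_jx_j$, while $\perp$ refers to the Hermitian product. A standard complex Gaussian $g$ has $\E|g|^2=1$. Let $\mu$ be $k!\pi^{-k}$ times the Fubini--Study volume on the smooth part of $X$, so that $\mu(X)=\Delta$.

\subsection{Density of zeros}
Let $a\in\C^N$ be a random vector with finite second moment and let $\ep>0$. The associated \emph{noisy row} is $b=a+\ep g$, where $g$ is an independent standard complex Gaussian vector. Define a number and a positive definite Hermitian form on $T_x$ by
\begin{equation}\label{eqn:qQ}
q=\ep^{-2}\E e^{-|a\cdot x|^2/\ep^2},\qquad
Q(v)=\ep^{-2}\E\Big[e^{-|a\cdot x|^2/\ep^2}\big(|a\cdot v|^2+\ep^2\|v\|^2\big)\Big].
\end{equation}
Both depend on $x$ and are linear in the law of $a$. For $a=0$, $Q$ is the identity $I$.

Let $\mD(Q_1,\dots,Q_k)$ be the mixed discriminant, that is, the symmetric multilinear function with $\mD(Q,\dots,Q)=\det Q$. It is nondecreasing in each argument on positive semidefinite forms. Exponents will denote repeated arguments. In any orthonormal basis of $T_x$,
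\begin{equation}\label{eqn:minors}
\mD(I^j,Q^{k-j})=\binom kj^{-1}\sum_E\det(Q|_E),
\end{equation}
where $E$ runs over the coordinate subspaces of codimension $j$.

\begin{fact}\label{fact:KR}
Let $b_1,\dots,b_k$ be independent noisy rows, possibly with different laws and noise levels $\ep_i$. Let $Z$ be their set of common zeros on $X$. For measurable $h\ge0$,
$$\E\sum_{x\in Z}h(x)=\int h\,\mD(Q_1,\dots,Q_k)\,d\mu .$$
In particular, $\int\mD(Q_1,\dots,Q_k)\,d\mu=\Delta$.
\end{fact}

\begin{proof}
The rows have densities, so almost surely $Z$ consists of $\Delta$ smooth points at which the intersection is transversal. Condition on the $a_i$ and apply the Gaussian Kac--Rice formula \cite[Chapter 6]{AW}. The density of $b_i\cdot x$ at zero is $(\pi\ep_i^2)^{-1}e^{-|a_i\cdot x|^2/\ep_i^2}$. The restriction $\beta_i$ of $b_i$ to $T_x$ is independent of $b_i\cdot x$. The real Jacobian is $|\det(\beta_1,\dots,\beta_k)|^2$. Expanding the determinant shows that its mean is $k!$ times the mixed discriminant of the forms $v\mapsto\E|\beta_i\cdot v|^2$. Now average over the $a_i$.
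\end{proof}

After multiplying by a phase, we can write
\begin{equation}\label{eqn:uw}
x=u+iw,\qquad u,w\in\R^N,\quad u\perp w,\quad r(x):=\|w\|\le\|u\|.
\end{equation}
A first use of the comparison principle bounds the mass of nearly real points.

\begin{lemma}\label{lemma:tube}
For $j\in\{1,2\}$, $s>0$, and forms $Q_{j+1},\dots,Q_k$ coming from noisy rows,
$$\int_{\{r(x)\le s\}}\mD(I^j,Q_{j+1},\dots,Q_k)\,d\mu\le(14s)^j\Delta .$$
\end{lemma}

\begin{proof}
We may assume $s\le1/2$. In \eqref{eqn:qQ} let $a$ be real standard Gaussian and let the noise level be $s$. If $r(x)\le s$, then
$$q=s^{-2}(1+2\|u\|^2/s^2)^{-1/2}(1+2\|w\|^2/s^2)^{-1/2}\ge1/(3s).$$
Under the weight $e^{-|a\cdot x|^2/s^2}$, the vector $a$ has covariance $(I+2s^{-2}(uu^T+ww^T))^{-1}$. This is at least one third of the projection onto $u^\perp$. For $v\perp x$ we have $|u\cdot v|=|w\cdot v|\le\|v\|/2$, while $\|u\|^2\ge3/4$. So the projection of $v$ has squared norm at least $\frac23\|v\|^2$. Hence $Q\ge\frac2{27s}I$, and Fact \ref{fact:KR} applies.
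\end{proof}

\subsection{Invertibility via smoothing}
Our first ingredient takes the place of the ``invertibility via distance'' lemma of \cite{RV}. It involves no curvature bound.

\begin{theorem}\label{theorem:smoothing}
Let $A$ have independent rows $a_1,\dots,a_n\in\C^N$ with finite second moments. Give them noise levels $\ep_i$ with $0<\ep\le\ep_i\le1/(10\Delta)$. Let $X_0\subset X$ be measurable, and let $\Omega$ be the event that $\|Ax\|\ge\sqrt n/2$ on $X_0$. Then
\begin{equation}\label{eqn:smoothing}
\P(\sigma_X(A)\le\ep,\ \Omega)\le4\sum_{i=1}^n\ep_i^2\int_{X\setminus X_0}q_i\,\mD(Q_j:j\ne i)\,d\mu .
\end{equation}
\end{theorem}

\subsection{Arithmetic structure}
Write $q_\ep,Q_\ep$ for \eqref{eqn:qQ} when the entries of $a$ are iid copies of $\xi$. Let $\varphi$ be the characteristic function of $\xi$, and let $\zeta$ be the difference of two independent copies of $\xi$. For $t\in\R$ and $\theta\in\C$ put
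$$\psi(t)=\tfrac12(1-|\varphi(t)|^2)=\E\sin^2(t\zeta/2),\qquad
F_\ep(\theta)=\sum_{j=1}^N\psi(\Re(\theta x_j))+\frac{\ep^2|\theta|^2}4 .$$
From now on $d\theta$ is Lebesgue measure on $\C$ divided by $4\pi$. Set
$$W_\ep(x)=\int e^{-F_\ep(\theta)/2}\,d\theta .$$
This does not depend on the phase of $x$. Given a constant $K$, call $x$ \emph{structured} at scale $\ep$ if $W_\ep(x)>K/(r(x)+\ep)$.

\begin{lemma}\label{lemma:unstructured}
If $x$ is not structured at scale $\ep$ and $\ep\le\eta\le1$, then
$$q_\eta\le\frac{CK}{r(x)+\eta},\qquad Q_\eta\le\frac{CK}{r(x)+\eta}\,I.$$
\end{lemma}

The main work is the following estimate.

\begin{theorem}\label{theorem:structured}
In each of the cases below there are constants $K,c_0>0$ such that
$$\int_\Sigma\mD(I^j,Q_\ep^{k-j})\,d\mu\le\Delta\ep^8\qquad(j=1,2).$$
\begin{enumerate}
\item[(i)] $\Sigma$ is the set of points structured at scale $\ep$, and $e^{-c_0n}\le\ep\le c_0$.
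\item[(ii)] $\Sigma$ is the set of $(\delta,R)$-spread points structured at scale $\ep$, $R$ is at least a large constant, and $R^{-c_0n}\le\ep\le c_0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{theorem:main} and \ref{theorem:large}]
For Theorem \ref{theorem:main} take $X_0=\emptyset$ and $\ep_0=e^{-c_0n}$. For Theorem \ref{theorem:large} take $X_0$ as stated there and $\ep_0=R^{-c_0n}$. Put $\eta=\ep\sqrt n$. By monotonicity in $\ep$, it suffices to prove
$$\P(\sigma_X(A)\le\ep,\ \Omega)\le C\Delta\eta\qquad\text{for }\ep\ge\ep_0 .$$
We may assume $\eta\le1/(10\Delta)$, and then $\ep\le c_0$.

Apply Theorem \ref{theorem:smoothing} with noise level $\eta$ in the first two rows and $\ep$ in the others. (Equal levels would lose a factor $\sqrt n$.) We always have $\ep_i^2q_i\le1$ and $Q_\eta\le2\ep^{-2}I$. So by Theorem \ref{theorem:structured}, the structured points contribute at most $4n\ep^{-4}\Delta\ep^8\le\Delta\eta$ to the sum in \eqref{eqn:smoothing}.

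On the other points we use Lemma \ref{lemma:unstructured}. For $i=1,2$ we have $\eta^2q_\eta\le C\eta$, so these terms contribute at most $C\Delta\eta$ by Fact \ref{fact:KR}. For $i\ge3$, split according to the dyadic size $s$ of $r(x)+\ep$. By Lemma \ref{lemma:tube}, the $i$-th term contributes at most
$$C\ep^2\int\frac{\mD(I^2,Q_\ep^{k-2})}{(r+\ep)(r+\eta)^2}\,d\mu
\le C\ep^2\Delta\sum_{s\text{ dyadic}}\frac{s}{(s+\eta)^2}\le\frac{C\ep^2\Delta}{\eta}.$$
Since $n\ep^2/\eta=\eta$, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{theorem:smoothing}}\label{section:smoothing}

We need a dimension-free lower bound for the Gaussian area of a complex hypersurface passing near the origin. Bounds of this type are known; see \cite{Kl,Zh}. A short proof of the form we use is in Appendix \ref{appendix}.

\begin{lemma}\label{lemma:harnack}
Let $P$ be a nonzero complex polynomial, in any number of variables, with a zero in the closed unit ball. If $G$ is a standard complex Gaussian vector, then
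$$\frac d{dt}\Big|_{t=1}\E\log|P(\sqrt t\,G)|^2\ge e^{-1}.$$
\end{lemma}

Let $\mathcal R(b_1,\dots,b_n)$ be the Chow form of $X$ \cite[Chapter 3]{GKZ}. It is a nonzero polynomial, homogeneous of degree $\Delta$ in each $b_i$. It vanishes exactly when the $b_i$ have a common zero on $X$. If the rows other than $b_i$ are generic, with zero set $Z_i\subset X$, then as a function of $b_i$ it is a nonzero multiple of $\prod_{x\in Z_i}b_i\cdot x$.

Fix a deterministic $A$ with $\|Ax_0\|\le\ep$ for some unit $x_0\in X$. Put
$$P(B_1,\dots,B_n)=\mathcal R(a_1+\ep_1B_1,\dots,a_n+\ep_nB_n).$$
It vanishes at $B_i=-(a_i\cdot x_0)\bar x_0/\ep_i$, a point of the unit ball.

For a standard complex Gaussian $g$ and $\alpha\in\C$, Jensen's formula gives
$$\E\log|\alpha+\sqrt tg|^2=\E\log\max(|\alpha|^2,t|g|^2).$$
The derivative of this at $t=1$ is $e^{-|\alpha|^2}$. We compute the derivative in Lemma \ref{lemma:harnack} one row at a time, using the factorization of $\mathcal R$. With $s_i=|a_i\cdot x|^2/\ep_i^2$, Fact \ref{fact:KR} gives
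\begin{equation}\label{eqn:lower}
e^{-1}\le\sum_i\E\sum_{x\in Z_i}e^{-s_i}=\sum_i\int e^{-s_i}\mD(Q^A_j:j\ne i)\,d\mu,
\end{equation}
where $Q_j^A(v)=e^{-s_j}(\|v\|^2+|a_j\cdot v|^2/\ep_j^2)$.

Let $\widetilde Q_j^A$ be the same form at noise level $\sqrt2\ep_j$. Then $Q_j^A\le2e^{-s_j/2}\widetilde Q_j^A$. If $\Omega$ holds, then $\sum_js_j\ge25n\Delta^2$ on $X_0$. By Fact \ref{fact:KR} for the forms $\widetilde Q_j^A$, the set $X_0$ contributes at most $n2^n\Delta e^{-12n\Delta^2}<1/10$ to \eqref{eqn:lower}. So $X\setminus X_0$ contributes at least $1/4$. Taking expectations over $A$, with independence of the rows, yields \eqref{eqn:smoothing}. \qed

\section{Control of unstructured points: proof of Lemma \ref{lemma:unstructured}}\label{section:unstructured}

Fix $x$ as in \eqref{eqn:uw} and $\ep\le1$. Write $F=F_\ep$, $W=W_\ep$, $r=r(x)$ and $t_j=\Re(\theta x_j)$. We have $\psi(t)\le\min(1,t^2)/2$. There is $t_0\in(0,1]$ such that $\psi(t)\ge t^2/4$ for $|t|\le t_0$. Define a real norm on $\C$ by
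$$|\theta|_x^2=\|\Re(\theta x)\|^2+\ep^2|\theta|^2=(\|u\|^2+\ep^2)(\Re\theta)^2+(r^2+\ep^2)(\Im\theta)^2 .$$
Then $F(\theta)\le|\theta|_x^2/2$, and $\sqrt F$ is even and subadditive. The inequality $(1-\cos\alpha)(1-\cos\beta)\ge0$ gives $F(\theta+h)+F(\theta-h)\le2F(\theta)+2F(h)$. By the AM--GM inequality,
\begin{equation}\label{eqn:shift}
e^{-pF(\theta+h)}+e^{-pF(\theta-h)}\ge e^{-pF(\theta)}\qquad(0<p\le1,\ |h|_x\le1).
\end{equation}

We will use the Fourier representation
\begin{equation}\label{eqn:fourier}
\ep^{-2}e^{-|a\cdot x|^2/\ep^2}=\int e^{ia\cdot t}e^{-\ep^2|\theta|^2/4}\,d\theta\qquad(a\in\R^N).
\end{equation}
Since $|\varphi|\le e^{-\psi}$, it gives $q_\ep\le\int e^{-F}d\theta\le W$.

\begin{lemma}\label{lemma:upper}
We have $Q_\ep\le CW\cdot I$. For a subspace $E\subset T_x$ of dimension $\ell$,
$$\tr(Q_\ep|_E)\le\ell(1+\ep^2)\int e^{-F}d\theta+6\sqrt\ell\,W .$$
\end{lemma}

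\begin{proof}
By \eqref{eqn:fourier},
$$Q_\ep(v)=\ep^2q_\ep\|v\|^2+\int e^{-F}\sum_{j,l}\Gamma_{jl}v_j\bar v_l\,d\theta,\qquad
\Gamma_{jl}=e^{\sum_p\psi(t_p)}\E[a_ja_le^{ia\cdot t}].$$
As $\E\xi=0$, the Cauchy--Schwarz inequality gives
$$|\E\xi e^{is\xi}|^2=|\E\xi(e^{is\xi}-\varphi(s))|^2\le2\psi(s).$$
Hence $|\Gamma_{jl}|\le2e\sqrt{\psi(t_j)\psi(t_l)}$ for $j\neq l$. Also $|\Gamma_{jj}|\le e^{\psi(t_j)}\le1+2\psi(t_j)$. So $\Gamma$ is the sum of a diagonal matrix of norm at most $1$ and a matrix of Hilbert--Schmidt norm at most $6F$. Both claims follow, because $Fe^{-F}\le e^{-F/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:unstructured}]
By the bounds above at scale $\eta$, it suffices to show $W_\eta\le CK/(r+\eta)$. If $\eta\le2(r+\ep)$, this follows from $W_\eta\le W$.

Otherwise, let $\omega(s)$ be the integral of $e^{-F/2}$ along the line $\Im\theta=s$, normalized so that $\int_\R\omega=W$. By \eqref{eqn:shift}, $\omega(s)\le\omega(s+s')+\omega(s-s')$ for $0\le s'\le1/(r+\ep)$. Integrating in $s'$ gives $\omega(s)\le(r+\ep)W\le K$. Since $F_\eta\ge F+\eta^2(\Im\theta)^2/8$, we get $W_\eta\le CK/\eta$. This is enough, as $\eta\ge r$.
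\end{proof}

\section{Control of structured points: proof of Theorem \ref{theorem:structured}}\label{section:structured}

We keep the notation of the previous section.

\subsection{Lazy rows}
Let $m\ge1$ be a power of two. The \emph{lazy row} $a^{(m)}$ has iid entries, each a sum of a Poisson number, of mean $1/(2m^2)$, of independent copies of $m\zeta$. An entry has mean zero, variance one and characteristic function $\exp(-\psi(mt)/m^2)$. Let $q^{(m)},Q^{(m)}$ be given by \eqref{eqn:qQ} for this row at noise level $\ep$. By \eqref{eqn:fourier},
\begin{equation}\label{eqn:qm}
q^{(m)}=\int e^{-F(m\theta)/m^2}d\theta=m^{-2}\int e^{-F/m^2}d\theta .
\end{equation}
Since $F(2\theta)\le4F(\theta)$ and $F(\theta)\le|\theta|^2$,
\begin{equation}\label{eqn:chain}
\tfrac14\le q^{(1)}\le q^{(2)}\le q^{(4)}\le\dots\le\ep^{-2},\qquad W=4q^{(2)} .
\end{equation}

We first show that laziness increases $q$ at structured points. There are two mechanisms. The first is the growth of sumsets of a level set of $F$, an idea of Hal\'asz \cite{Ha}.

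\begin{lemma}\label{lemma:flat}
Let $0<\delta\le1$, and suppose that $F(\theta)\ge\delta|\theta|_x^2/4$ whenever $|\theta|_x\le M$. Then for $2\le m\le M/2$,
$$W\le\frac C\delta\Big(\frac1{r+\ep}+\frac{q^{(m)}}{\sqrt m}\Big),$$
where $C$ is absolute.
\end{lemma}

\begin{proof}
All distances are in the norm $|\cdot|_x$, whose unit ball has measure $V\le C/(r+\ep)$. Put $\lambda=4\log m$ and $S=\{F\le\lambda\}$. The ball of radius $M$ contributes at most $CV/\delta$ to $W$. The complement of $S$ contributes at most
$$e^{-\lambda/4}\int e^{-F/4}d\theta=4q^{(2)}/m\le4q^{(m)}/m .$$
It remains to bound the measure $|S|$ when the compact set $S$ has a point $\theta_*$ of maximal norm with $|\theta_*|_x>M$.

Let $\theta_1,\dots,\theta_p$ be a maximal subset of $S$ with mutual distances greater than $M$. Each $\theta\in S$ is within $M$ of some $\theta_i$, and $F(\theta-\theta_i)\le4\lambda$. By hypothesis, $|\theta-\theta_i|_x^2\le16\lambda/\delta$. Thus $|S|\le16p\lambda V/\delta$.

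The points $\theta_i+3l\theta_*$, for integers $0\le l\le m/\sqrt\lambda$, have mutual distances greater than $M$. So the balls of radius $m$ around them are disjoint. On these balls $\sqrt F\le\sqrt\lambda+3m+m\le5m$. By \eqref{eqn:qm},
$$q^{(m)}\ge m^{-2}e^{-25}\cdot\frac{pm}{\sqrt\lambda}\cdot m^2V .$$
Hence $|S|\le C\lambda^{3/2}q^{(m)}/(\delta m)$, which suffices.
\end{proof}

The second mechanism works when there is a large coordinate.

\begin{lemma}\label{lemma:spike}
If $|\Re(hx_j)|>|h|_x/R$ for some $h\in\C$ and some $j$, then $q^{(2)}\ge(1+cR^{-4})q^{(1)}$.
\end{lemma}

\begin{proof}
Put
$$U(\theta)=F(\theta)-F(2\theta)/4=\sum_l\E\sin^4(t_l\zeta/2).$$
By Minkowski's inequality, the even function $U^{1/4}$ is subadditive. Rescale $h$ so that $|h|_x=t_0$. Then $U(h)\ge\psi(\Re(hx_j))^2\ge16\alpha$, where $\alpha=(t_0/4R)^4$. So $U(\theta)<\alpha$ implies $U(\theta\pm h)\ge\alpha$. By \eqref{eqn:shift}, the set $\{U\ge\alpha\}$ carries at least a third of $\int e^{-F}d\theta$. Therefore $q^{(2)}=\int e^{-F+U}d\theta\ge(1+\alpha/3)q^{(1)}$.
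\end{proof}

Next we pass from $q^{(m)}$ to the form $Q^{(m)}$. Put
$$\Lambda_m=\tfrac43\log\big(4q^{(2m)}/q^{(m)}\big).$$

\begin{lemma}\label{lemma:lower}
There are numbers $\gamma_j\in[0,1]$ and a positive semidefinite form $\Psi$ such that
$$Q^{(m)}(v)/q^{(m)}=\ep^2\|v\|^2+\sum_j\gamma_j|v_j|^2-\Psi(v),\qquad\tr\Psi\le2\Lambda_m .$$
Moreover, for each $\tau>0$ there is $B=B(\xi,\tau)$ with $\sum_j(1-\tau-\gamma_j)_+\le Bm^2\Lambda_m$.
\end{lemma}

\begin{proof}
Let $F^{(m)}(\theta)=F(m\theta)/m^2$. Let $\langle\cdot\rangle$ denote the mean under the probability density $e^{-F^{(m)}}/q^{(m)}$. By Jensen's inequality,
$$e^{3\langle F^{(m)}\rangle/4}\le\langle e^{3F^{(m)}/4}\rangle=4q^{(2m)}/q^{(m)},$$
so $\langle F^{(m)}\rangle\le\Lambda_m$.

Differentiate the characteristic function of $a^{(m)}$ twice and use \eqref{eqn:fourier}. This gives the stated identity with
$$\gamma_j=\langle\psi''(mt_j)\rangle,\qquad\Psi(v)=\langle|\chi\cdot v|^2\rangle,\qquad\chi_j=\psi'(mt_j)/m .$$
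Here $\psi''(t)=\frac12\E\zeta^2\cos t\zeta\le1$, so $\gamma_j\le1$. Also $\gamma_j-\langle\chi_j^2\rangle$ is the mean of $(a_j^{(m)})^2$ under the weight $e^{-|a^{(m)}\cdot x|^2/\ep^2}$, so $\gamma_j\ge0$. By the Cauchy--Schwarz inequality $\psi'^2\le2\psi$, whence $\|\chi\|^2\le2F^{(m)}$. This bounds $\tr\Psi$.

Finally, choose $B$ with $\E\zeta^2\mathbf 1_{\zeta^2>B}\le\tau$. Then $1-\psi''\le\tau+B\psi$. The last claim follows from $\sum_j\psi(mt_j)\le m^2F^{(m)}$.
\end{proof}

\subsection{Comparison of determinants}
Let $E\subset T_x$ be any subspace of codimension $j\in\{1,2\}$, and put $\ell=\dim E$. We shall compare $Q_\ep$ with
$$Q^*=\tau Q_\ep+(1-\tau)Q^{(m)}.$$
This is the form of a noisy row, namely a mixture of the original row and the lazy one. By \eqref{eqn:minors} and Fact \ref{fact:KR}, if
\begin{equation}\label{eqn:goal}
\det(Q_\ep|_E)\le\beta\det(Q^*|_E)
\end{equation}
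for all such $E$ at every point of a set, then the integral of $\mD(I^j,Q_\ep^{k-j})$ over that set is at most $\beta\Delta$.

The ratio of the determinants in \eqref{eqn:goal} is the product of the eigenvalues $\lambda_1\le\dots\le\lambda_\ell$ of $Q_\ep|_E$ relative to $Q^*|_E$. All of them are at most $1/\tau$.

\begin{proof}[Proof of Theorem \ref{theorem:structured}(i)]
Choose a large constant $m$, then $R=2m/t_0$, then a large constant $K$. Let $x$ be structured. If the hypothesis of Lemma \ref{lemma:spike} fails, then Lemma \ref{lemma:flat} applies with $\delta=1$ and $M=t_0R$. It gives $W\le W/2+q^{(m)}/4$, so $q^{(1)}\le W\le q^{(m)}/2$. In either case there is a constant $\kappa\in(0,1/2]$ with
$$q^{(1)}\le(1-\kappa)q^{(m)} .$$

Put $\tau=\kappa/20$. We have $W\le\int e^{-F/4}d\theta\le4q^{(m)}$. So by Lemma \ref{lemma:upper}, for $c_0$ small and $n$ large,
$$\tr(Q_\ep|_E)\le(1-\kappa+2\tau)\,\ell q^{(m)} .$$
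By \eqref{eqn:chain}, $\Lambda_m\le4+3c_0n$. By Lemma \ref{lemma:lower}, the number $\ell_0$ of eigenvalues of $Q^{(m)}|_E$ below $(1-2\tau)q^{(m)}$ satisfies
$$\ell_0\le(Bm^2+2)\Lambda_m/\tau\le\tau^2\ell,$$
provided that $c_0$ is small enough. Hence $Q^*\ge(1-3\tau)q^{(m)}I$ on a subspace of $E$ of dimension $\ell-\ell_0$.

By the min-max principle, $\lambda_1,\dots,\lambda_{\ell-\ell_0}$ are bounded by the relative eigenvalues on that subspace. The other $\lambda_i$ are at most $1/\tau$. Thus
$$\frac1\ell\sum_i\lambda_i\le\frac{1-\kappa+2\tau}{1-3\tau}+\tau\le1-\frac\kappa2 .$$
By the AM--GM inequality, \eqref{eqn:goal} holds with $\beta=e^{-\kappa(n-3)/2}$. This is at most $\ep^8$ if $c_0\le\kappa/20$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:structured}(ii)]
Let $x$ be spread and structured. There are at least $c\log R$ powers of two in $[R^{1/4},R^{1/2}]$. By \eqref{eqn:chain}, the sum of $\log(q^{(2m)}/q^{(m)})$ over them is at most $\log(4/\ep^2)$. So for $c_0$ small, one of them satisfies
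$$\Lambda_m\le C+Cc_0n\le\delta n/100 .$$
Fix the least such $m$. The first condition of Definition \ref{def:spread} gives the hypothesis of Lemma \ref{lemma:flat} with $M=t_0R$. For $K$ large we obtain $W\le CR^{-1/8}q^{(m)}$. By Lemma \ref{lemma:upper},
\begin{equation}\label{eqn:gain}
Q_\ep\le CR^{-1/8}q^{(m)}I .
\end{equation}

Take $\tau=1/2$. Lemma \ref{lemma:lower} and the second condition of Definition \ref{def:spread} give, for $R\ge B$,
$$\frac{\tr Q^{(m)}}{q^{(m)}}\ge\sum_i\Pi_{ii}\gamma_i-2\Lambda_m\ge\frac{\delta n}2-\frac{Bm^2\Lambda_m}{R^2}-2\Lambda_m\ge\frac{\delta n}4 .$$
The eigenvalues of $Q^{(m)}/q^{(m)}$ are at most $2$, so at least $\delta n/16$ of them are at least $\delta/8$. Hence $Q^*\ge\delta q^{(m)}I/16$ on a subspace of $E$ of dimension at least $\delta n/20$. By \eqref{eqn:gain} and the min-max principle, at least $\delta n/20$ of the $\lambda_i$ are at most $CR^{-1/8}$. The others are at most $2$.

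So \eqref{eqn:goal} holds with $\beta=2^n(CR^{-1/8})^{\delta n/20}$. Summing over the $O(\log R)$ values of $m$, we bound the integral by $\Delta R^{-\delta n/200}$ when $R$ is large. This is at most $\Delta\ep^8$ if $c_0\le\delta/1600$.
\end{proof}

\section{Polynomial systems: proof of Theorem \ref{theorem:systems}}\label{section:systems}

Now $\xi$ is subgaussian, $2\le d\le n^{1/5}$, and $X=\{z^{\otimes d}\}\subset\mathbb P^{n^d-1}$. This variety is smooth, of dimension $n-1$ and degree $\Delta=d^{n-1}$. We have $\Bf(z)=Az^{\otimes d}$.

Let $s=\lfloor\sqrt n\rfloor$. For a unit vector $z$, call an index \emph{light} if it is not among those of the $s$ largest coordinates, so that $|z_i|^2\le1/s$. In the spirit of \cite{RV,Ng}, call $z$ \emph{compressible} if $\sum_{i\text{ light}}|z_i|^2\le\kappa_0/d$. Here $\kappa_0$ is a small constant.

\subsection{Compressible vectors}

\begin{lemma}\label{lemma:compressible}
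Let $\Bf$ consist of $n-1$ or $n$ equations. If $\kappa_0$ is small enough, then with probability at least $1-e^{-cn}$ we have $\|\Bf(z)\|\ge\sqrt n/2$ for all compressible $z$, and $\|\Bf(z)\|\le C\sqrt{nd}$ for all unit $z$.
\end{lemma}

\begin{proof}
We use the following deviation inequality \cite{LMPV}. Let $A$ have $n'$ rows, let $Y$ be a subset of the real unit ball, and let $w(Y)=\E\sup_{y\in Y}|g\cdot y|$ for a real standard Gaussian vector $g$. Then with probability at least $1-2e^{-u^2}$,
$$\sup_{y\in Y}\big|\|Ay\|-\sqrt{n'}\|y\|\big|\le C(w(Y)+u).$$
We apply it to the set $Y$ of real and imaginary parts of the tensors $z^{\otimes d}$ in question.

For unit $z,z'$ we have
$$\min_{|\theta|=1}\|z^{\otimes d}-\theta z'^{\otimes d}\|^2=2-2|\langle z,z'\rangle|^d\le d\|z-z'\|^2 .$$
For compressible $z$, cover the phase, the large coordinates and the light coordinates separately. The covering number of $Y$ at scale $t\le1$ is then at most
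$$(C/t)\binom ns(C\sqrt d/t)^{2s}(1+C\sqrt{\kappa_0}/t)^{2n}.$$
Dudley's inequality gives $w(Y)\le C\sqrt{s\log n}+C\kappa_0^{1/4}\sqrt n$. For the set of all unit $z$, the covering number is at most $(C\sqrt d/t)^{2n+1}$, so $w(Y)\le C\sqrt{nd}$. Both claims follow on taking $u=c\sqrt n$.
\end{proof}

\subsection{Incompressible vectors}

\begin{lemma}\label{lemma:spread}
Put $p=\kappa_0/4$. If $z$ is not compressible, then $z^{\otimes d}$ is $(\delta,R)$-spread with $\delta=p^2/36$ and $R=n^{1/8}$.
\end{lemma}

\begin{proof}
Split a multi-index as $J=(J_1,J_2)$, with halves of lengths $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$. Give it the law under which its entries are iid with weights $|z_i|^2$. Each half contains a light index with probability at least $1-(1-\kappa_0/d)^{d/3}\ge p$.

Let $y=\Re(\theta z^{\otimes d})$ with $|\theta|=1$. There are real functions $\alpha_1,\alpha_2$ with
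$$y_J^2=\P(J)\sin^2(\alpha_1(J_1)+\alpha_2(J_2)).$$
The set $S=\{J:|y_J|>\|y\|/R\}$ has at most $R^2$ elements. Let $S_1,S_2$ be its projections to the two halves. Each value of a half that contains a light index has probability at most $1/s$. So $\P(J_i\notin S_i)\ge p-R^2/s\ge p/2$.

Let $J_i'$ be an independent copy of $J_i$ conditioned to avoid $S_i$. The angle at $(J_1,J_2)$ is the sum of the angles at $(J_1,J_2')$ and $(J_1',J_2)$, minus the angle at $(J_1',J_2')$. These three multi-indices lie outside $S$, and their laws are at most $4/p^2$ times the law of $J$. The squared sine of a signed sum of three angles is at most three times the sum of their squared sines. Hence $\|y\|^2\le36p^{-2}\sum_{J\notin S}y_J^2$, which is the first condition.

The tangent space is the image of $z^\perp$ under the isometry
$$v\mapsto v^\sharp=d^{-1/2}\sum_{l=1}^dz^{\otimes(l-1)}\otimes v\otimes z^{\otimes(d-l)} .$$
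Let $\mathcal J$ be the set of multi-indices with a light index in each half. For $J\in\mathcal J$, the $J$-th coordinate of every summand contains a light coordinate of $z$. So $\Pi_{JJ}=\max_{\|v\|=1}|v_J^\sharp|^2\le d/s\le R^{-2}$.

Now let $v\perp z$ be a unit vector supported on the light indices. Split each factor $z$ in $v^\sharp$ into its light part and the rest. The resulting tensors are mutually orthogonal, and each is supported inside $\mathcal J$ or outside it. Those inside have total squared norm at least $p^2$. The admissible $v$ span a space of dimension at least $n-s-1$. Therefore $\sum_{J\in\mathcal J}\Pi_{JJ}\ge p^2(n-s-1)\ge\delta n$.
\end{proof}

Part (a) of Theorem \ref{theorem:systems} follows from Theorem \ref{theorem:large} and the two lemmas. Indeed, $d^{n-1}R^{-cn}\le e^{-n}$ when $d$ is at most a small power of $n$.

\subsection{Double roots}
Let $A$ have $n-1$ rows, and let $\Omega'$ be the event of Lemma \ref{lemma:compressible}. Append an independent standard complex Gaussian row $g$ to obtain a matrix $A'$. For this row, \eqref{eqn:qQ} gives $q\le1$ and $Q=I$.

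Apply Theorem \ref{theorem:smoothing} to $A'$, with $X_0$ the image of the compressible vectors and all noise levels equal to $\rho$. Assume $R^{-c_0n}\le\rho\le1/(10\Delta)$. Theorem \ref{theorem:structured}(ii), Lemma \ref{lemma:unstructured} and Lemma \ref{lemma:tube} give
\begin{align}
\P(\sigma_X(A')\le\rho,\ \Omega')&\le4\rho^2\Delta+4n\Delta\rho^8+Cn\rho^2\int\frac{\mD(I,Q_\rho^{k-1})}{r+\rho}\,d\mu\nonumber\\
&\le Cn\Delta\rho^2\log(1/\rho).\label{eqn:extra}
\end{align}

We now use an observation from \cite{Ng}: near an approximate double root the system stays small in one direction. Take $\rho=C_1H\ep^2$ with a large constant $C_1$. If $\rho>1/(10\Delta)$, part (b) is trivial, so assume otherwise.

Suppose that $\Omega'$ holds and that $L_\C\le\ep$, with the minimum attained at $z,y$. On the disc $|t|\le d^{-1/2}$ we have $\|\Bf(z+ty)\|\le C\sqrt{nd}$. By Cauchy's estimates, for complex $|t|\le\ep$,
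$$\|\Bf(z+ty)\|\le H\ep^2+H\ep|t|+Cd\sqrt{nd}\,|t|^2\le CH\ep^2 .$$

Since $z,y$ are orthonormal,
$$g\cdot(z+ty)^{\otimes d}=\sum_{l=0}^d\binom dl^{1/2}g_lt^l$$
with iid standard complex Gaussians $g_l$. The number $t=-g_0/(\sqrt dg_1)$ satisfies $|t|\le\ep$ with probability $d\ep^2/(1+d\ep^2)$. Given such $g_0,g_1$, the rest of the sum has variance at most $2d^2\ep^4$. So it has modulus at most $2d\ep^2$ with probability at least $1/2$. As $\|z+ty\|\ge1$, we conclude that $\sigma_X(A')\le\rho$ with probability at least $d\ep^2/4$ over $g$.

If $\rho\ge R^{-c_0n}$, then \eqref{eqn:extra} gives
$$\P(L_\C\le\ep,\ \Omega')\le Cn\Delta d^{-1}H\rho\log(1/\rho)\le Cn^2d^{n+3}\ep^2\log(1/\ep).$$
At $\rho=R^{-c_0n}$ the middle expression is at most $e^{-n}$, provided that $d\le n^{c_0/16}$. Smaller $\ep$ are therefore covered by monotonicity. Letting $\ep\to0$ and using B\'ezout's theorem gives the statement on the number of roots. \qed

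\begin{remark}
For fixed $d$, Theorem \ref{theorem:systems} also holds, for large $n$, in the model $f_l=\sum_\alpha\binom d\alpha^{1/2}a^{(l)}_\alpha z^\alpha$ with iid $a_\alpha^{(l)}$. This amounts to using the natural orthonormal basis of the symmetric tensors. Lemma \ref{lemma:compressible} is unchanged, and Lemma \ref{lemma:spread} holds with $R$ divided by $\sqrt{d!}$.
\end{remark}

\appendix

\section{Proof of Lemma \ref{lemma:harnack}}\label{appendix}

The argument follows the pattern of the Li--Yau Harnack inequality \cite{LY}. Put
$$\Phi(z,t)=\E\log|P(z+\sqrt t\,G)|^2,\qquad\nu=t\,\partial_t\Phi .$$
The function $\Phi$ is smooth for $t>0$ and solves the heat equation $\partial_t\Phi=\sum_j\partial_{z_j}\partial_{\bar z_j}\Phi$.

By rotation invariance of $G$, we have $\Phi(z,|e^w|^2)=\E\log|P(z+e^wG)|^2$. This is plurisubharmonic in $(z,w)$. Its Levi form is therefore positive semidefinite. So $\nu\ge0$, $\partial_t\nu\ge0$, and for every vector $V$,
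\begin{equation}\label{eqn:levi}
|V\cdot\partial_z\nu|^2\le\|V\|^2\,\partial_t\Phi\cdot t\,\partial_t\nu=\|V\|^2\,\nu\,\partial_t\nu .
\end{equation}
Here the Levi form in $z$ was bounded by its trace.

Let $P(z_0)=0$ with $\|z_0\|\le1$. Then $P(z_0+wG)/w$ is a polynomial in $w$, so the circular means of its log-modulus increase with $|w|$. Thus $\Phi(z_0,t)-\log t$ is nondecreasing, that is, $\nu(z_0,t)\ge1$ for all $t>0$.

Fix $0<s<1$ and put $z(t)=z_0(1-t)/(1-s)$ for $s\le t\le1$. By \eqref{eqn:levi},
$$\frac d{dt}\nu(z(t),t)\ge\partial_t\nu-\frac{2}{1-s}\sqrt{\nu\,\partial_t\nu}\ge-\frac{\nu}{(1-s)^2}.$$
Integrating gives $\nu(0,1)\ge e^{-1/(1-s)}$. Let $s\to0$. \qed

\noindent\textbf{Correction to \eqref{eqn:chain}.} The last relation in that display should read $W\le\int e^{-F/4}d\theta=4q^{(2)}$. Only this inequality is used in the proofs.

\end{document}
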